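\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\h}{\mathrm H}
\newcommand{\hb}{\mathrm H_{\mathrm b}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Cc}{\mathcal C}

\begin{document}

\title{A multiplicative simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite functorial seminorm on real homology that is \emph{exactly} multiplicative with respect to cross products. It equals Gromov's $\ell^1$-seminorm when the fundamental group is hyperbolic. It is equivalent to the $\ell^1$-seminorm when the fundamental group is linear or has finite homological dimension, and for every fundamental group in degrees at most $5$. The associated invariant of manifolds is multiplicative under finite coverings and additive under amenable gluings. As an application, we obtain a sharp degree inequality for maps between products.
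\end{abstract}
\maketitle

\section{Introduction}

In \cite{Gromov} Gromov introduced the $\ell^1$-seminorm on real homology and defined the simplicial volume $\|M\|$ of a closed oriented manifold as the seminorm of its fundamental class. This invariant behaves like a volume under coverings and under gluings along amenable boundaries. For a product of manifolds of dimensions $m$ and $n$, however, one only has
\begin{equation}\label{eq:gromov}
\|M\|\,\|N\|\leq\|M\times N\|\leq\binom{m+n}{m}\|M\|\,\|N\|\,.
\end{equation}
Multiplicativity already fails for two hyperbolic surfaces, where Bucher proved that $\|M\times N\|=\frac32\|M\|\|N\|$ \cite{Bucher}.

It is natural to ask whether the seminorm can be modified so as to remove this defect. A family of seminorms on homology is \emph{functorial} if every continuous map induces a norm non-increasing map \cite[Chapter~5]{Gromov_book}. In the same chapter Gromov considered a seminorm built from products of surfaces, but Kotschick and L\"oh showed that it is infinite on negatively curved manifolds of even dimension at least $4$ \cite{KL}. Further functorial seminorms are constructed in \cite{CL,FL,LW}. We know of no earlier example that is finite, multiplicative and non-zero in some positive degree.

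We construct such a seminorm, and we show that it stays close to Gromov's. The comparison involves the following invariant. For a group $\Gamma$, let $\kappa(\Gamma)$ be the supremum of the integers $s$ such that $\Gamma$ contains $s$ pairwise commuting non-amenable subgroups. Let $h(\Gamma)$ be the homological dimension of $\Gamma$ over $\RR$, and set
\[
\rho(\Gamma)=\max\bigl\{1,\min\{\kappa(\Gamma),\lfloor h(\Gamma)/2\rfloor\}\bigr\}\in[1,\infty]\,.
\]
Throughout, spaces are connected countable CW-complexes, manifolds are smooth, connected and oriented, and coefficients are real.

\begin{thm}\label{thm:main}
There is a functorial seminorm $|\cdot|$ on homology with the following properties, for all $\alpha\in\h_n(X)$ and $\beta\in\h_m(Y)$.
\begin{enumerate}
\item $|\alpha\times\beta|=|\alpha|\,|\beta|$.
\item $\rho(\pi_1X)^{-n}\,\|\alpha\|_1\leq|\alpha|\leq\|\alpha\|_1$.
\item If $\widehat\alpha$ is the transfer of $\alpha$ to a $k$-sheeted covering, then $|\widehat\alpha|=k|\alpha|$.
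\end{enumerate}
\end{thm}

For a closed manifold $M$ we put $V(M)=|[M]|$. Thus
\[
V(M\times N)=V(M)\,V(N)\,,
\]
and $V(M)\geq|\deg f|\,V(N)$ for every map $f\colon M\to N$ between manifolds of the same dimension, with equality for coverings. Point (2) has the following consequences.
\begin{itemize}
\item $V(M)=\|M\|$ if $\pi_1M$ is word hyperbolic, since then $\kappa\leq1$. The same holds if $\dim M\leq3$, since then $h\leq3$.
\item $\lfloor n/2\rfloor^{-n}\|M\|\leq V(M)\leq\|M\|$ if $M$ is aspherical of dimension $n\geq2$.
\item $d^{-2n}\|M\|\leq V(M)\leq\|M\|$ if $\dim M=n$ and $\pi_1M$ embeds in $\mathrm{GL}_d$ of a field. Indeed, if $H_1,\dots,H_s$ are pairwise commuting non-abelian subgroups, then the commutants of $H_1\cdots H_j$ in the matrix algebra decrease strictly with $j$. Hence $\kappa\leq d^2$.
\end{itemize}
In particular, in each dimension the simplicial volume of aspherical manifolds is equivalent to an exactly multiplicative invariant, and this invariant agrees with it in negative curvature.

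In low degrees no hypothesis on the fundamental group is needed.

\begin{thm}\label{thm:low}
If $n\leq5$, then $2^{-17}\|\alpha\|_1\leq|\alpha|\leq\|\alpha\|_1$ for every space $X$ and every $\alpha\in\h_n(X)$.
\end{thm}

We do not prove any lower bound when both $n\geq6$ and $\rho(\pi_1X)=\infty$. The difficulty is explained in Remark~\ref{rem:signs}.

The construction is modelled on Eymard's norm on the Fourier--Stieltjes algebra \cite{Eymard}. Every cycle determines a Hilbert space on which the cohomology ring acts, and the cycle is a matrix coefficient of this action. We close the family of these actions under tensor products and measure cohomology classes by their operator norms. The seminorm $|\cdot|$ is the dual one.

\subsection*{Gluings along amenable boundaries}
Let $M$ be a compact manifold of dimension $n\geq2$ whose boundary components have amenable fundamental groups. Bucher, Burger, Frigerio, Iozzi, Pagliantini and Pozzetti proved that the map $\hb^n(M,\partial M)\to\hb^n(M)$ is an isometric isomorphism \cite[Theorem~1]{BBFIPP}. In Section~\ref{sec:applications} we use their result to define a relative invariant satisfying
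\begin{equation}\label{eq:relative}
\rho(\pi_1M)^{-n}\|M,\partial M\|\leq V(M,\partial M)\leq\|M,\partial M\|\,.
\end{equation}
Gromov's Additivity Theorem then holds for $V$.

\begin{thm}\label{thm:glue}
Let $M_1,\dots,M_k$ be compact $n$-manifolds, $n\geq2$, whose boundary components are $\pi_1$-injective and have amenable fundamental groups. Let $M$ be a closed manifold obtained by gluing these components in pairs by orientation reversing diffeomorphisms. Then
\[
V(M)=\sum_{v=1}^kV(M_v,\partial M_v)\,.
\]
In particular, $V$ is additive under connected sums if $n\geq3$.
\end{thm}

\subsection*{Degrees of maps between products}
Applied to maps between products, the inequalities \eqref{eq:gromov} give degree bounds only up to multinomial factors. Our construction removes these factors and also allows one to cancel a common factor of domain and target.

\begin{thm}\label{thm:degree}
Let
\[
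f\colon M_1\times\dots\times M_r\times P\longrightarrow N_1\times\dots\times N_s\times P
\]
be a map between closed manifolds of the same dimension, where $\|P\|>0$ (for instance, $P$ is a point). If all the groups $\pi_1N_j$ are word hyperbolic, then
\[
|\deg f|\,\|N_1\|\cdots\|N_s\|\leq\|M_1\|\cdots\|M_r\|\,.
\]
\end{thm}

Products of coverings $M_i\to N_i$ with the identity of $P$ realize equality.

\section{Hilbert modules over the cohomology ring}\label{sec:modules}

We first recall some standard facts \cite{Gromov,Ivanov,Frigerio}. For $c\in\h^n(X)$, let $\|c\|_\infty\in[0,\infty]$ be the infimum of the $\ell^\infty$-norms of its representatives. By the Hahn--Banach Theorem this infimum is attained, and
\begin{equation}\label{eq:duality}
\|c\|_\infty=\sup_{\|\alpha\|_1\leq1}\langle c,\alpha\rangle\,,\qquad
\|\alpha\|_1=\sup_{\|c\|_\infty\leq1}\langle c,\alpha\rangle\,.
\end{equation}
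Gromov's Mapping Theorem states that a map inducing a surjection with amenable kernel on fundamental groups induces an isometric isomorphism in bounded cohomology and preserves the $\ell^1$-seminorm. This applies in particular to the classifying map $X\to B\pi_1X$. Finally, classes of degree one have zero $\ell^1$-seminorm, and so do their cross products with arbitrary classes.

We will need chains with operator coefficients. Let $E$ be a finite dimensional Hilbert space. A singular chain with coefficients in $\End(E)$ is \emph{contracting} if it can be written as a finite sum
\[
g=\sum_k\sigma_k\otimes A_k^*B_k\,,\qquad \sum_kA_k^*A_k\leq\id\,,\quad\sum_kB_k^*B_k\leq\id\,,
\]
where the $\sigma_k$ are singular simplices, not necessarily distinct, and the $A_k,B_k$ are linear forms on $E$. Let $F$ be another finite dimensional Hilbert space and let $C$ be a cochain with values in $\End(F)$. We set
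\[
\langle C,g\rangle=\sum_kA_k^*B_k\otimes C(\sigma_k)\in\End(E\otimes F)\,.
\]
For contracting $g$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|\langle C,g\rangle\|\leq\sup_\sigma\|C(\sigma)\|\,.
\end{equation}

\begin{prop}\label{prop:module}
Let $z$ be a real singular $d$-cycle in a finite CW-complex $X$. There is a finite dimensional graded Hilbert space $E(z)$, which is a graded $\h^\bullet(X)$-module, such that the following hold.
\begin{enumerate}
\item For every $n$ there is a contracting $n$-cycle $g_n$ such that every class $c\in\h^n(X)$ acts as $\langle c,g_n\rangle$.
\item There are homogeneous vectors $\xi,\eta\in E(z)$ with $\|\xi\|\|\eta\|\leq\|z\|_1$ and $\langle c,z\rangle=(c\xi,\eta)$ for all $c\in\h^d(X)$.
\item For every finite covering $q\colon\widehat X\to X$ there are a cycle $\widehat z$ in $\widehat X$ and a degree preserving isometric embedding $E(z)\to E(\widehat z)$ that intertwines the actions of $c$ and $q^*c$.
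\end{enumerate}
\end{prop}

\begin{proof}
Write $z=\sum_\tau z_\tau\tau$, and let $L$ be the space of real functions on the support of $z$, with norm $\|\xi\|^2=\sum|z_\tau|\xi(\tau)^2$. Denote by $\tau[a,b]$ the face of $\tau$ spanned by the vertices $a,\dots,b$. For $0\leq a\leq d$ define
\[
j_a\colon \mathrm C^a(X)\to L\,,\qquad (j_au)(\tau)=u(\tau[d-a,d])\,.
\]
Let $Z^a\supseteq D^a$ be the images of the cocycles and of the coboundaries. We identify $E^a=Z^a/D^a$ with the orthogonal complement of $D^a$ in $Z^a$, and we let $E(z)$ be the orthogonal direct sum of $E^0,\dots,E^d$.

If $c$ is an $n$-cocycle and $a+n\leq d$, then
\[
j_{a+n}(c\cup u)(\tau)=c(\tau[d-a-n,d-a])\cdot(j_au)(\tau)\,.
\]
Hence the cup product descends to a module structure on the quotient $E(z)$ of $\h^\bullet(X)$. The map $E^a\to E^{a+n}$ defined by $c$ is multiplication by the function $\tau\mapsto c(\tau[d-a-n,d-a])$, followed by orthogonal projection. For $\xi=(\xi^0,\dots,\xi^d)\in E(z)$ and $0\leq a\leq d-n$, put
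\[
A_{\tau,a}\,\xi=|z_\tau|^{1/2}\xi^{a+n}(\tau)\,,\qquad B_{\tau,a}\,\xi=|z_\tau|^{1/2}\xi^a(\tau)\,.
\]
Then $c$ acts as $\langle c,g_n\rangle$, where
\[
g_n=\sum_{\tau,a}\tau[d-a-n,d-a]\otimes A_{\tau,a}^*B_{\tau,a}
\]
is contracting. It is a cycle because coboundaries act as zero. This proves (1).

For (2), take $\xi=j_0(1)$, which has norm $\|z\|_1^{1/2}$. Every $d$-cocycle $u$ satisfies $|u(z)|\leq\|z\|_1^{1/2}\|j_du\|$. So evaluation on $z$ is represented by a vector $\eta\in E^d$ of norm at most $\|z\|_1^{1/2}$.

For (3), obtain $\widehat z$ from $z$ by replacing each simplex with the average of its lifts. The pullback $q^*$ preserves the seminorms $\|j_a(\cdot)\|$. The normalized transfer, which averages a cochain over the lifts of a simplex, does not increase them, by convexity. Both are cochain maps, and the second is a left inverse of the first. Hence $q^*$ induces an isometric embedding.
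\end{proof}

Now let $z_i$ be a cycle in a finite CW-complex $X_i$, for $i=1,\dots,r$, and set
\begin{equation}\label{eq:tensor}
X=X_1\times\dots\times X_r\,,\qquad E=E_1\otimes\dots\otimes E_r\,,\qquad E_i=E(z_i)\,.
\end{equation}
By the K\"unneth formula, the Hilbert tensor product $E$ is a graded module over $\h^\bullet(X)$, with the usual sign rule. For $S\subseteq\{1,\dots,r\}$ we write $X_S$ and $E_S$ for the partial products, $p_S\colon X\to X_S$ for the projection, and $\iota_S\colon X_S\to X$ for the inclusion given by base points. Permuting the factors, with the appropriate signs, is an isometry. Therefore the norm of $p_S^*c$ on $E$ is at most the norm of $c$ on $E_S$.

\begin{lemma}\label{lem:polynomial}
Let $c\in\h^n(X)$. Then $c$ acts on $E$ with norm at most $r^n\|c\|_\infty$. If $c$ lies in the image of $p_S^*$, then it acts with norm at most $|S|^n\|c\|_\infty$.
\end{lemma}

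\begin{proof}
Let $g^i_n$ be the cycles given by Proposition~\ref{prop:module}(1) for $z_i$. The K\"unneth component of $c$ of multidegree $(n_1,\dots,n_r)$ acts as
\[
\langle c,g^1_{n_1}\times\dots\times g^r_{n_r}\rangle\in\End(E_1)\otimes\dots\otimes\End(E_r)\,,
\]
composed with an operator equal to $\pm1$ on each multihomogeneous summand of $E$. By the shuffle formula, the cross product is a signed sum of $n!/(n_1!\cdots n_r!)$ contracting chains. The first claim follows from \eqref{eq:CS} by summing over the multidegrees. For the second, note that $c=p_S^*\iota_S^*c$, and apply the first claim to $\iota_S^*c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

A \emph{test module} for a countable group $\Gamma$ is a module $E$ as in \eqref{eq:tensor} together with a map $f\colon X\to B\Gamma$. The ring $\h^\bullet(\Gamma)$ acts on it through $f^*$. For $c\in\h^n(\Gamma)$, let $\|c\|_\times\in[0,\infty]$ be the supremum of the operator norms of $c$ over all test modules. By definition,
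\begin{equation}\label{eq:submult}
\|c\cup c'\|_\times\leq\|c\|_\times\|c'\|_\times\,,\qquad\|\varphi^*c\|_\times\leq\|c\|_\times
\end{equation}
for every homomorphism $\varphi$. For $\alpha\in\h_n(\Gamma)$ we set
\[
|\alpha|=\sup\{\langle c,\alpha\rangle : \|c\|_\times\leq1\}\,.
\]
For a homology class of a space $Y$, we define $|\cdot|$ as the seminorm of its image in $\h_n(\pi_1Y)$. This is functorial by \eqref{eq:submult}. The classifying map preserves $\ell^1$-seminorms and commutes with cross products and transfers, so it suffices to prove the theorem for groups.

\subsection*{The upper bound}
Every cycle $z$ in $B\Gamma$ lies in a connected finite subcomplex, so $E(z)$ is a test module. Proposition~\ref{prop:module}(2) gives $|\langle c,z\rangle|\leq\|z\|_1$ whenever $\|c\|_\times\leq1$. Hence
\begin{equation}\label{eq:upper}
|\alpha|\leq\|\alpha\|_1\qquad\text{and}\qquad\|c\|_\infty\leq\|c\|_\times\,.
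\end{equation}

\subsection*{The product formula}
Let $\alpha\in\h_n(\Gamma)$ and $\beta\in\h_m(\Lambda)$. If $\|c\|_\times\leq1$ and $\|c'\|_\times\leq1$, then $\|c\times c'\|_\times\leq1$ by \eqref{eq:submult}. Evaluating on $\alpha\times\beta$ yields $|\alpha\times\beta|\geq|\alpha||\beta|$.

For the converse, let $\xi,\eta$ be homogeneous vectors of norm at most one in a test module for $\Gamma$, with $\deg\eta-\deg\xi=n$. The functional $c\mapsto(c\xi,\eta)$ on $\h^n(\Gamma)$ factors through the cohomology of a finite complex. It is therefore evaluation on a class in $\h_n(\Gamma)$. Let $\Cc_n(\Gamma)$ be the set of all classes obtained in this way. The norm of a homogeneous operator can be computed on homogeneous vectors, so
\[
\|c\|_\times=\sup\{|\langle c,\gamma\rangle| : \gamma\in\Cc_n(\Gamma)\}\,.
\]
The tensor product of test modules for $\Gamma$ and $\Lambda$ is a test module for $\Gamma\times\Lambda$. If $(\xi,\eta)$ defines $\gamma$ and $(\xi',\eta')$ defines $\gamma'$, then $(\xi\otimes\xi',\eta\otimes\eta')$ defines $\pm\gamma\times\gamma'$. Hence
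\[
\Cc_n(\Gamma)\times\Cc_m(\Lambda)\subseteq\Cc_{n+m}(\Gamma\times\Lambda)\,.
\]

Let $c\in\h^{n+m}(\Gamma\times\Lambda)$ satisfy $\|c\|_\times\leq1$. For each $\gamma'\in\Cc_m(\Lambda)$, the class $\langle c,\,\cdot\times\gamma'\rangle\in\h^n(\Gamma)$ has $\times$-norm at most one, so $|\langle c,\alpha\times\gamma'\rangle|\leq|\alpha|$. This says that the class $\langle c,\alpha\times\cdot\,\rangle\in\h^m(\Lambda)$ has $\times$-norm at most $|\alpha|$. Thus $|\langle c,\alpha\times\beta\rangle|\leq|\alpha||\beta|$, which proves (1).

\subsection*{The lower bound}
The estimate in Lemma~\ref{lem:polynomial} depends on the number of factors. The next lemma shows that a bounded class sees at most $\rho(\Gamma)$ of them. The use of commuting subgroups and their centres is inspired by \cite{KL}.

\begin{lemma}\label{lem:rank}
Let $f\colon X_1\times\dots\times X_r\to B\Gamma$ be a map, let $H_i\subseteq\Gamma$ be the image of $\pi_1X_i$, and let $c\in\h^n(\Gamma)$ satisfy $\|c\|_\infty<\infty$.
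\begin{enumerate}
\item The class $f^*c$ lies in the image of $p_S^*$, where $S$ is the set of indices $i$ such that $H_i$ is not amenable.
\item The class $f^*c$ lies in the image of $p_S^*$ for some $S$ with $2|S|\leq h(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $H_i$ commute pairwise, and up to homotopy $f$ factors through $BH$, where $H=H_1\cdots H_r$. By the Mapping Theorem, the restriction of $c$ to $H$ is pulled back from $H/A$ for every amenable normal subgroup $A$ of $H$.

For (1), let $A$ be the product of the amenable $H_i$. The homomorphism $\prod\pi_1X_i\to H/A$ then factors through $\pi_1X_S$.

For (2), let $A$ be the product of the centres $Z(H_i)$, and put $Q_i=H_i/Z(H_i)$. If $h_1\cdots h_r=1$ with $h_i\in H_i$, then each $h_i$ is central in $H_i$. Hence $H/A\cong Q_1\times\dots\times Q_r$. Let $S$ be the set of indices $i$ such that $\h_a(X_i)\to\h_a(Q_i)$ is non-zero for some $a\geq2$. For each $i\in S$ choose a class of degree at least $2$ with non-zero image. The cross product of these classes has non-zero image in $\h_\bullet(H/A)$, hence also in $\h_\bullet(H)$. Therefore $2|S|\leq h(H)\leq h(\Gamma)$.

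It remains to check that $f^*c$ vanishes on every cross product $\beta_1\times\dots\times\beta_r$ of homogeneous classes such that $\deg\beta_i>0$ for some $i\notin S$. If $\deg\beta_i\geq2$, the product maps to zero in $\h_\bullet(H/A)$. If $\deg\beta_i=1$, the product has zero $\ell^1$-seminorm.
\end{proof}

Lemmas~\ref{lem:polynomial} and~\ref{lem:rank} give
\begin{equation}\label{eq:lower}
\|c\|_\times\leq\rho(\Gamma)^n\|c\|_\infty\qquad\text{for }c\in\h^n(\Gamma)\,.
\end{equation}
Together with \eqref{eq:duality} and \eqref{eq:upper}, this proves (2).

\subsection*{Finite coverings}
Let $\Lambda<\Gamma$ have index $k$, realize $B\Lambda\to B\Gamma$ as a covering, and let $t\colon\h^n(\Lambda)\to\h^n(\Gamma)$ be the normalized transfer. The class $\widehat\alpha$ projects to $k\alpha$, so $|\widehat\alpha|\geq k|\alpha|$. Since $\langle c,\widehat\alpha\rangle=k\langle tc,\alpha\rangle$, it suffices to show that $\|tc\|_\times\leq\|c\|_\times$.

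Let $(E,f)$ be a test module for $\Gamma$. Choose finite coverings $q_i\colon\widehat X_i\to X_i$ whose fundamental groups map into the normal core of $\Lambda$, and let $q$ be their product. Then $f\circ q$ has $k$ lifts $f_1,\dots,f_k$ to $B\Lambda$, and
\[
q^*f^*(tc)=\frac1k\sum_{l=1}^kf_l^*c\,.
\]
This class acts on $\widehat E=\bigotimes E(\widehat z_i)$ with norm at most $\|c\|_\times$. By Proposition~\ref{prop:module}(3), $E$ is isometric to a submodule of $\widehat E$. So $tc$ acts on $E$ with norm at most $\|c\|_\times$. This proves (3) and concludes the proof of Theorem~\ref{thm:main}.

\begin{rem}
The invariant $V$ does not satisfy Gromov's proportionality principle. A product of two closed hyperbolic surfaces has $V=4\chi$. On the other hand, an irreducible torsion-free cocompact lattice in $\mathrm{PSL}_2(\RR)^2$ embeds in $\mathrm{PSL}_2(\RR)$, so it has $\kappa=1$. The corresponding manifold $M$ has $V(M)=\|M\|=6\chi(M)$ by \cite{Bucher}.
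\end{rem}

\section{Proof of Theorem~\ref{thm:low}}

For an arbitrary group, a bounded class may see any number of factors. We therefore need an estimate that does not depend on $r$. In the next proposition tensor products are taken without signs, and $\End(E_i)$ acts on the $i$-th factor of $E_1\otimes\dots\otimes E_r$.

\begin{prop}\label{prop:sum}
Let $n\geq1$. For $i=1,\dots,r$, let $E_i$ be a finite dimensional Hilbert space and let $g_i$ be a contracting $n$-cycle in $X_i$ with coefficients in $\End(E_i)$. Then every $\End(F)$-valued $n$-cocycle $C$ on $X_1\times\dots\times X_r$ satisfies
\[
\Bigl\|\sum_{i=1}^r\langle\iota_i^*C,g_i\rangle\Bigr\|\leq2^{n+2}\sup_\sigma\|C(\sigma)\|\,.
\]
\end{prop}

\begin{proof}
We complexify all Hilbert spaces, which does not change operator norms. Call a chain \emph{positive} if its coefficients are positive semidefinite, and call the sum of its coefficients its \emph{mass}. A positive chain of mass $\id$ is contracting, by the spectral theorem.

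The Hermitian part of $A^*B$ is
\[
\tfrac14(A+B)^*(A+B)-\tfrac14(A-B)^*(A-B)\,,
\]
and its imaginary part is obtained by replacing $B$ with $-\sqrt{-1}B$. So $g_i=g_i'+\sqrt{-1}g_i''$, where each of the cycles $g_i',g_i''$ is a difference of two positive chains whose masses add up to at most $\id$. It suffices to prove the estimate for cycles of this form, with the constant $2^{n+1}$.

Let $d_j$ and $s_j$ be the face and degeneracy operators. By the Normalization Theorem \cite[\S22]{May}, the operator
\[
\Pi=(1-s_0d_1)(1-s_1d_2)\cdots(1-s_{n-1}d_n)
\]
sends every $n$-cycle to a homologous cycle annihilated by each of $d_0,\dots,d_n$. It is a signed sum of $2^n$ maps taking simplices to simplices. Hence
\[
2^{-n}\,\Pi g_i=P_i^+-P_i^-\,,
\]
where the $P_i^\pm$ are positive chains of mass at most $\id$ and $d_jP_i^+=d_jP_i^-$ for all $j$. In particular $P_i^+$ and $P_i^-$ have the same mass. After adding to both a constant simplex with a suitable coefficient, we may assume that this mass is $\id$.

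A singular simplex of the product is an $r$-tuple of singular simplices of the factors. So $P^\pm=P_1^\pm\otimes\dots\otimes P_r^\pm$ is a positive $n$-chain of mass $\id$ in $X_1\times\dots\times X_r$. We have $d_jP^+=d_jP^-$ for all $j$. Thus $w=P^+-P^-$ is a cycle, and \eqref{eq:CS} gives
\[
\|\langle C,w\rangle\|\leq2\sup_\sigma\|C(\sigma)\|\,.
\]

We compute the class of $w$ with the Alexander--Whitney map. Consider the component of multidegree $(n_1,\dots,n_r)$. If all $n_i<n$, each $P_i^\pm$ is restricted to a proper face, so the component vanishes. If $n_i=n$, the component is the tensor product of $P_i^+-P_i^-$ with $0$-chains of mass $\id$ in the other factors. As the factors are connected, we get
\[
[w]=2^{-n}\sum_i(\iota_i)_*[g_i]\,,
\]
and the estimate follows.
\end{proof}

We return to the setting of \eqref{eq:tensor}. For $u\in\h^m(X_S)$, $m\geq1$, let $L_S(u)$ be the operator by which $\sum_{j\in S}p_j^*\iota_j^*u$ acts on $E_S$. Proposition~\ref{prop:sum} with scalar coefficients, together with \eqref{eq:duality}, gives $\sum_j\|\iota_j^*u\|_\infty\leq2^{m+2}\|u\|_\infty$. By Lemma~\ref{lem:polynomial} and the triangle inequality,
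\begin{equation}\label{eq:linear}
\|L_S(u)\|\leq2^{m+2}\|u\|_\infty\,.
\end{equation}

We also need the well-known fact that in degree two representatives can be chosen linearly (compare \cite{Bouarich}).

\begin{lemma}\label{lem:section}
For every space $Y$ there is a linear map $R$, of norm at most $4$, that assigns a bounded representative to each class in $\hb^2(Y)$.
\end{lemma}

\begin{proof}
By the Mapping Theorem we may work with inhomogeneous cocycles $u$ on $\pi_1Y$. Fix a Banach limit and let $b_u(g)$ be its value on the sequence $(u(g,g^k))_{k\geq1}$. If $u=\delta b$ with $b$ bounded, then $u(g,g^k)=b(g)+b(g^k)-b(g^{k+1})$, so $b_u=b$. Hence $R[u]=u-\delta b_u$ is well defined, and it has the required properties.
\end{proof}

We can now prove Theorem~\ref{thm:low}. Degrees $0$ and $1$ are trivial. Let $2\leq n\leq5$, let $X$ and $E$ be as in \eqref{eq:tensor}, and let $c$ be an $n$-cocycle on $X$ of norm at most one. By \eqref{eq:duality}, it suffices to show that $c$ acts on $E$ with norm at most $2^{17}$.

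Since $c$ is bounded, its K\"unneth components with a factor of degree one vanish. The components involving a single factor add up to an operator of norm at most $2^7$, by \eqref{eq:linear}. Other components occur only for $n=4,5$. They are the components
\[
c_{ij}\in\h^2(X_i)\otimes\h^{n-2}(X_j)\,,\qquad i\neq j\,,
\]
each listed twice if $n=4$. So it remains to estimate $\sum_{i\neq j}c_{ij}$. This sum is $4$ times the average, over all ordered partitions $\{1,\dots,r\}=S\sqcup T$, of
\[
c_{S,T}=\sum_{i\in S,\ j\in T}c_{ij}\,.
\]

Fix such a partition. For $\xi,\eta\in E_T$, the functional $u\mapsto(L_T(u)\xi,\eta)$ is evaluation on a class $\beta_{\xi,\eta}\in\h_{n-2}(X_T)$, which depends bilinearly on $\xi$ and $\eta$. By \eqref{eq:linear} and \eqref{eq:duality},
\[
\|\beta_{\xi,\eta}\|_1\leq2^5\|\xi\|\|\eta\|\,.
\]
If $y$ is an $(n-2)$-cycle in $X_T$, then $\sigma\mapsto c(\sigma\times y)$ is a $2$-cocycle on $X_S$ of norm at most $\binom n2\|y\|_1\leq10\|y\|_1$. Its class $c/[y]\in\hb^2(X_S)$ depends only on $[y]$, and does so linearly. By Lemma~\ref{lem:section}, the formula
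\[
(C(\sigma)\xi,\eta)=R(c/\beta_{\xi,\eta})(\sigma)
\]
therefore defines an $\End(E_T)$-valued $2$-cocycle $C$ on $X_S$ with
\[
\sup_\sigma\|C(\sigma)\|\leq4\cdot10\cdot2^5=1280\,.
\]

By construction, if $x$ is a $2$-cycle in $X_S$, then $C(x)$ is the operator $L_T(u)$ for the class $u=\langle c,x\times\cdot\,\rangle$. Let $g_2^i$ be the contracting cycle describing the action of $\h^2(X_i)$ on $E_i$. Operators of degree two carry no signs. So, up to the isometry of $E_S\otimes E_T$ that is $(-1)^{na}$ on $E_S^a\otimes E_T$, the class $c_{S,T}$ acts as
\[
\sum_{i\in S}\langle\iota_i^*C,g^i_2\rangle\,.
\]
By Proposition~\ref{prop:sum}, this operator has norm at most $16\cdot1280$. In total, $c$ acts with norm at most $2^7+4\cdot16\cdot1280<2^{17}$. This concludes the proof of Theorem~\ref{thm:low}.

\begin{rem}\label{rem:signs}
Proposition~\ref{prop:sum} uses the fact that operators belonging to different factors commute. Classes of odd degree on different factors act by anticommuting operators, and for them we only have the scalar estimate \eqref{eq:linear}. The first components that our argument does not control have bidegree $(3,3)$.
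\end{rem}

\section{Proofs of Theorems~\ref{thm:glue} and~\ref{thm:degree}}\label{sec:applications}

Call a class $b\in\hb^n(\Gamma)$ \emph{admissible} if $\|b\|_\infty\leq1$ and its image in $\h^n(\Gamma)$ has $\times$-norm at most one. Pullbacks of admissible classes are admissible. Let $M$ be a compact $n$-manifold, $n\geq2$, whose boundary components have amenable fundamental groups. By \cite[Theorem~1]{BBFIPP} and the Mapping Theorem, we may identify $\hb^n(M,\partial M)$ isometrically with $\hb^n(\pi_1M)$. We set
\[
V(M,\partial M)=\sup\{\langle b,[M,\partial M]\rangle : b\in\hb^n(\pi_1M)\text{ admissible}\}\,.
\]
The inequalities \eqref{eq:relative} follow from \eqref{eq:lower} and the relative version of \eqref{eq:duality}. By \eqref{eq:upper}, every class of $\times$-norm at most one lifts to an admissible class. Hence the definition agrees with the previous one when $M$ is closed.

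\begin{proof}[Proof of Theorem~\ref{thm:glue}]
The group $\Gamma=\pi_1M$ is the fundamental group of a finite graph of groups with vertex groups $\Gamma_v=\pi_1M_v$ and amenable edge groups. Let $Y\subseteq M$ be the union of the gluing hypersurfaces. Every $b\in\hb^n(\Gamma)$ lifts to $\hb^n(M,Y)$, and the image of $[M]$ in $\h_n(M,Y)$ is the sum of the images of the classes $[M_v,\partial M_v]$. Therefore
\begin{equation}\label{eq:pairing}
\langle b,[M]\rangle=\sum_v\langle b|_{\Gamma_v},[M_v,\partial M_v]\rangle\,.
\end{equation}
This gives $V(M)\leq\sum_vV(M_v,\partial M_v)$.

Conversely, take admissible classes $b_v\in\hb^n(\Gamma_v)$. Since the edge groups are amenable, \cite[Theorem~1]{BBFIPP2} provides $b\in\hb^n(\Gamma)$ with $b|_{\Gamma_v}=b_v$ for all $v$ and $\|b\|_\infty=\max_v\|b_v\|_\infty\leq1$. By \eqref{eq:pairing}, it suffices to show that $b$ is admissible.

Let $(E,f)$ be a test module for $\Gamma$, and let $H_i$ be the image of $\pi_1X_i$. If at most one $H_i$ is non-amenable, then $b$ acts with norm at most one, by Lemmas~\ref{lem:rank}(1) and~\ref{lem:polynomial}.

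Suppose instead that $H_1$ and $H_2$ are non-amenable, and consider the action on the Bass--Serre tree. If $H_1$ contained a hyperbolic element, then $H_2$ would preserve its axis. It would act on this line with amenable kernel and virtually cyclic image, which is impossible. So all elements of the finitely generated group $H_1$ are elliptic, and $H_1$ fixes a vertex \cite[I.6.5]{Serre}. This vertex is unique because $H_1$ fixes no edge. Since the other $H_i$ commute with $H_1$, they fix it as well. Thus $f$ factors up to homotopy through some $B\Gamma_v$, and $b$ acts on $E$ as $b_v$ does. Its norm is again at most one.

For the last statement, let $n\geq3$. An $n$-ball has $V=0$, so the formula shows that removing a ball from a closed manifold does not change $V$. A second application of the formula gives additivity under connected sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
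Write $M=\prod M_i$, $N=\prod N_j$ and $p=\dim P$. Applying $f$ successively to $k$ copies of $M$, we obtain a map
\[
f_k\colon M^k\times P\to N^k\times P
\]
of degree $\pm(\deg f)^k$. Choose fundamental cycles $z_i$ of $M_i$ and $z$ of $P$. Let $E$ be the corresponding module \eqref{eq:tensor} for $M^k\times P$, which has $kr+1$ factors.

Take $c\in\h^{\dim N}(\pi_1N)$ with $\|c\|_\times\leq1$. Since $\|P\|>0$, there is $u\in\h^p(P)$ with $\|u\|_\infty\leq1$ and $\langle u,[P]\rangle>0$. By \eqref{eq:submult} and Lemma~\ref{lem:polynomial}, the class $f_k^*(c\times\dots\times c\times u)$ acts on $E$ with norm at most $(kr+1)^p$. We evaluate this operator on the tensor products of the vectors given by Proposition~\ref{prop:module}(2), and obtain
\[
|\deg f|^k\,|\langle c,[N]\rangle|^k\,\langle u,[P]\rangle\leq(kr+1)^p\,\|z\|_1\prod_i\|z_i\|_1^k\,.
\]
Take $k$-th roots, let $k\to\infty$, and optimize over $c$ and the $z_i$. This gives
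\[
|\deg f|\,V(N)\leq\|M_1\|\cdots\|M_r\|\,.
\]
By Theorem~\ref{thm:main}, $V(N)=\prod_jV(N_j)=\prod_j\|N_j\|$.
\end{proof}

\end{document}
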